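\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sM}{{\mathsf M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[Hidden monotonicity in the six-vertex model]
{Hidden monotonicity and Gaussian fluctuations in the six-vertex model
with domain wall boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bleher, Fokin and Liechty found the large $n$ asymptotics of the partition function of the
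six-vertex model with domain wall boundary conditions. We study the random height function of
this model, which is monotone only when $c\ge\max(a,b)$. We prove that, nevertheless, for all positive
weights the heights along any row or column satisfy the FKG lattice condition. For all $\De<1$ we prove
that their generating function has no zeros in a sector that depends only on $\De$. It follows that,
throughout the disordered and antiferroelectric phases, the law of the height at any face is within
$O(1/\sigma)$ of a Gaussian, where $\sigma$ is its standard deviation. Thus the fluctuations are either
bounded or asymptotically Gaussian. The proof uses the Yang--Baxter equation to replace both halves of the square
by a higher spin vertex model, whose spin is chosen so that its interactions are convex.
\end{abstract}

\maketitle

\section{Introduction and formulation of the main results}

\subsection{Definition of the model}
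Take a square grid with $n$ columns, numbered from left to right, and $n$ rows, numbered from bottom to top.
We encode the arrows of the six-vertex model by declaring each edge occupied ($1$) or empty ($0$).
The state of a vertex is $(i,j;i',j')$, where $i,j,i',j'$ refer to its left, bottom, right and top edges.
The ice rule is $i+j=i'+j'$, and the six states have positive weights
\begin{equation}\label{weights}
\begin{aligned}
a&:\quad (0,0;0,0),\ (1,1;1,1),\\
b&:\quad (1,0;1,0),\ (0,1;0,1),\\
c&:\quad (1,0;0,1),\ (0,1;1,0).
\end{aligned}
\end{equation}
Under {\it domain wall boundary conditions} (DWBC), the edges on the left and top sides are occupied, and those on
the right and bottom sides are empty. The probability of a configuration is the product of its vertex weights
divided by the partition function $Z_n$. The parameter
\begin{equation}
\De=\frac{a^2+b^2-c^2}{2ab}
\end{equation}
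distinguishes the ferroelectric ($\De>1$), disordered ($|\De|<1$) and antiferroelectric ($\De<-1$) phases.

\subsection{Height function}
For $0\le r,s\le n$, let $H(r,s)$ be the number of occupied vertical edges between rows $s$ and $s+1$ that lie to the
right of column $r$. This is a function on the faces of the grid, and it is a corner sum of the corresponding
alternating sign matrix. The heights of the four faces around a vertex satisfy
\begin{equation}\label{height}
\begin{aligned}
h_{NW}-h_{SW}&=i,& h_{SW}-h_{SE}&=j,\\
h_{NE}-h_{SE}&=i',& h_{NW}-h_{NE}&=j'.
\end{aligned}
\end{equation}
The symmetries of the square act on DWBC configurations, possibly interchanging $a$ and $b$, and they send $H$ to
$\pm H$ plus a deterministic function. So every statement below about rows also holds for columns.

\subsection{Earlier work}
Starting from the Izergin--Korepin determinant, Bleher and Fokin \cite{BF} and Bleher and Liechty \cite{BL1,BL2}
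obtained the asymptotics of $Z_n$ in the three phases. The paper \cite{BL1} ends with a discussion of typical
configurations, about which the determinant gives little direct information.

For $\De=0$ the model is equivalent to domino tilings of the Aztec diamond, and the height fluctuations are Gaussian
\cite{CJY}. For other weights, Gorin and Liechty \cite{GL} described the rows nearest to the boundary.
Most other results rely on monotonicity. The height function satisfies the FKG lattice condition when
\begin{equation}\label{mono}
c\ge\max(a,b),
\end{equation}
and in general it does not otherwise, see \cite{DKMO}. Condition \eqref{mono} excludes all weights with $\De>1/2$, and
some weights for every $\De>0$. Under \eqref{mono}, the arctic curve was established by Aggarwal \cite{Agg} for $a=b=c$,
and in general by Mucciconi and Vijay \cite{MV} and by Liao and Zhang \cite{LZ}, who also found the edge fluctuations.
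(An argument for the arctic curve without \eqref{mono} is reported in \cite{MV}.)
The limit shape was found for $a=b=c$ by Bufetov and Obukhov \cite{BO}, and announced for a range of weights
with $\De\le1/2$ by Bufetov \cite{Buf}.

Gaussian free field limits have recently been proved for flat states of the model \cite{DKLM,ADHLM,OAI}. These results do not
apply to DWBC, where the height function has a nonzero and varying slope. We know of no result on the law of the
fluctuations of $H$ in the bulk for $\De\neq0$.

\subsection{Main results: Monotonicity and Gaussian fluctuations}
Fix $0<s<n$, and let $\mu$ be the law of the vector $(H(r,s))_{1\le r\le n-1}$. We write $\vee$ and $\wedge$ for the coordinatewise
maximum and minimum. Our first result holds in all three phases.

\begin{theo}\label{T1}
For all $a,b,c>0$, all $h,h'\in\Z^{n-1}$ and all integers $m\ge0$,
\begin{equation}\label{lattice}
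\mu\big((h-m)\vee h'\big)\,\mu\big(h\wedge(h'+m)\big)\ge\mu(h)\,\mu(h').
\end{equation}
Consequently, the heights along a row are positively associated, each $H(r,s)$ has a log-concave distribution, and
for $0<r<n$ and $x>0$,
\begin{equation}\label{conc}
\Prob\big(|H(r,s)-\E H(r,s)|\ge x\big)\le2e^{-2x^2/\min(r,s,n-r,n-s)}.
\end{equation}
\end{theo}

The case $m=0$ of \eqref{lattice} is the FKG lattice condition. Our second result is a Lee--Yang theorem. For $\De<1$, put
\begin{equation}\label{theta}
\eta=\arccos\max(\De,0),\qquad D=\Big\lceil\frac{\pi}{\eta}\Big\rceil,\qquad \theta=\frac{\pi}{4D}.
\end{equation}

\begin{theo}\label{T2}
Let $\De<1$. Then for all $n$, $s$ and $t_1,\dots,t_{n-1}\in\C$,
\begin{equation}\label{LY}
\E\exp\Big(\sum_r t_rH(r,s)\Big)\ne0\qquad\text{if}\quad\sum_r|\im t_r|<\theta.
\end{equation}
In particular, the polynomial $\E z^{H(r,s)}$ has no zeros in the sector $|\arg z|<\theta$.
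\end{theo}

This determines the shape of the fluctuations. Let $\Phi$ be the standard normal distribution function.

\begin{theo}\label{T3}
Let $\De<1$, let $X=\sum_r\xi_rH(r,s)$ with real $\xi_r$ and $\sum_r|\xi_r|\le1$, and suppose that $\sigma^2=\Var X>0$.
Then the cumulants of $X$ satisfy
\begin{equation}\label{cum}
|\kappa_m|\le m!\,(2/\theta)^{m-2}\sigma^2,\qquad m\ge2,
\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{BE}
\sup_{x\in\R}\Big|\Prob\Big(\frac{X-\E X}{\sigma}\le x\Big)-\Phi(x)\Big|\le\frac{C}{\theta\sigma}.
\end{equation}
If $H_n=H(r_n,s_n)$ is any sequence of heights with $\sigma_n^2=\Var H_n\to\infty$, then
\begin{equation}\label{LLT}
\sup_{k\in\Z}\Big|\sigma_n\Prob(H_n=k)-\Phi'\Big(\frac{k-\E H_n}{\sigma_n}\Big)\Big|\to0.
\end{equation}
For finitely many such sequences lying on a common row, every limit point of the vector of standardized heights is Gaussian.
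\end{theo}

Thus, for $\De<1$, every sequence of centered heights has a subsequence that is either tight or, after scaling, asymptotically Gaussian. This holds at every
location in the square. The variance is expected to be of order $\log n$ in the liquid region, and bounded in the frozen and
antiferroelectric regions. {\it We do not prove that it diverges in the liquid region}; see Section \ref{phases}.

\subsection{Idea of the proof}
The law $\mu$ is proportional to the product of the partition functions of the two halves of the square. Each factor is a Bethe vector, so it
is an eigenvector of a whole commuting family of transfer matrices. We may therefore generate it with any member of the family, even
one that has nothing to do with the rows of our model. The main observation is that the family always contains a monotone member.
For $0<\De<1$ it is the transfer matrix whose horizontal edges carry up to $D-1$ paths, the largest number for which its weights are positive.
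For $\De>1$ the number of paths is unbounded.

The rest of the paper is arranged as follows. Section \ref{convex} proves \eqref{lattice} and \eqref{LY} for height functions with convex
interactions. Section \ref{spin} introduces the higher spin weights and shows that they are convex. Section \ref{bethe} shows that they
generate the Bethe vectors. The three theorems are proved in Section \ref{proofs}, and Section \ref{phases} compares the phases.

\section{Convex height models}\label{convex}

Call two sites of $\Z^2$ {\it adjacent} if their $\ell^\infty$ distance is $1$. Connectedness will refer to this adjacency.
A {\it domain} is a finite set $\Om\subset\Z^2$ with connected complement, and $\partial\Om$ is the set of its sites that are adjacent to the
complement. A {\it convex model} on $\Om$ is a weight, not identically zero, of the form
\begin{equation}\label{model}
W(h)=\prod_{\{x,y\}}W_{xy}(h_x-h_y)\prod_{x\in\partial\Om}W_x(h_x),\qquad h\in\Z^\Om.
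\end{equation}
The first product is over adjacent pairs in $\Om$, and each factor is a nonnegative log-concave function on $\Z$ whose support is a finite interval.
The model has {\it width} $D\ge1$ if all these intervals have diameter at most $D$.

For example, if \eqref{mono} holds, then the six-vertex model with DWBC is a convex model of width $2$. Indeed, the weight \eqref{weights} equals
\begin{equation}\label{six}
c\,A(i+j)\,A'(i-j'+1),\qquad A=\Big(\frac ac,1,\frac ac\Big),\quad A'=\Big(\frac bc,1,\frac bc\Big),
\end{equation}
where $A$ and $A'$ are functions on $\{0,1,2\}$. By \eqref{height}, $i+j$ and $i-j'$ are the height differences along the two diagonals. The
constraints $i,j,i',j'\in\{0,1\}$ supply the remaining factors, and interactions with fixed boundary faces become the factors $W_x$.

\begin{prop}\label{P1}
The marginal of a convex model on any set of sites satisfies \eqref{lattice}.
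\end{prop}

\begin{proof}
Let $k=(h-m)\vee h'$ and $k'=h\wedge(h'+m)$. Then $k+k'=h+h'$ and $k-h'=\max(h-h'-m,0)$. The map $t\mapsto\max(t-m,0)$ is nondecreasing and
$1$-Lipschitz, and it fixes $0$. Hence $k_x-k_y$ lies between $h_x-h_y$ and $h'_x-h'_y$, and $k_x$ lies between $h_x$ and $h_x'$. Log-concavity of each factor
gives $W(k)W(k')\ge W(h)W(h')$. Equivalently,
\[
W(p+m)\,W(q)\le W(p\vee q)\,W\big((p\wedge q)+m\big),\qquad p,q\in\Z^\Om.
\]
By the four functions theorem \cite{AD}, an inequality $f_1(p)f_2(q)\le f_3(p\vee q)f_4(p\wedge q)$ between nonnegative functions is preserved when all four are
summed over a coordinate.
\end{proof}

\begin{prop}\label{P2}
For a convex model of width $D$,
\[
Z(t)=\sum_hW(h)\exp\Big(\sum_x t_xh_x\Big)\ne0\qquad\text{if}\quad\sum_x|\im t_x|<\frac{\pi}{4D}.
\]
\end{prop}

We will compare two independent copies of the model, as in Sheffield's cluster swapping \cite{She}, and explore their difference until it reaches one of two
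levels. This exploration is a discrete analogue of the two-valued local sets of \cite{ASW}.

Call $U\subset\Z^\Om$ a {\it Lipschitz set} if it consists of all $f$ such that
\begin{equation}\label{lip}
f_x\equiv\epsilon_x\ (\mathrm{mod}\ 2),\qquad|f_x-f_y|\le R_{xy},\qquad|f_x|\le R_x\ \ (x\in\partial\Om).
\end{equation}
Here the parities $\epsilon_x$ and the integers $R_{xy},R_x\in[0,D]$ are given, and $\{x,y\}$ runs over the adjacent pairs.

\begin{lem}\label{L1}
If $U$ is a nonempty Lipschitz set, and $\tau\in\R^\Om$ satisfies $\sum_x|\tau_x|<\pi/(4D)$, then $\sum_{f\in U}e^{i\tau\cdot f}>0$.
\end{lem}

\begin{proof}
The sum is real, since $U=-U$. We use induction on $|\Om|$, the empty domain being trivial. Put $d=2D$.

Let $f\in U$, and let $x,y\in\Om$ be adjacent with $|f_x|<d$. The interval $[f_x-R_{xy},f_x+R_{xy}]$ contains at most one of the points $\pm d$.
If it contains one, let $I_{xy}$ be its largest subinterval centered at that point; the radius of $I_{xy}$ is less than $D$. Otherwise let
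$I_{xy}=\emptyset$. Call the directed edge $x\to y$ {\it open} if $f_y\notin I_{xy}$.

If $x\to y$ is open, then $|f_y|<d$. This is clear when $I_{xy}=\emptyset$. If $I_{xy}$ is centered at $d$, then it contains $[d,f_x+R_{xy}]$,
so that $f_y<d$, while $f_y\ge f_x-R_{xy}\ge d-2D=0$. The case of $-d$ is symmetric.

Let $K$ be the set of sites that can be reached from $\partial\Om$ along open edges, including $\partial\Om$ itself. Then $|f|<d$ on $K$. Partition $U$ into classes according to
the pair $(K,f|_K)$. A class consists exactly of those $f\in U$ that take the given values on $K$ and satisfy
\begin{equation}\label{closed}
f_y\in I_{xy}\qquad\text{for all adjacent }x\in K,\ y\in\Om\setminus K.
\end{equation}

Fix a class, and let $\Gamma$ be a connected component of $\Om\setminus K$. All sites adjacent to $\Gamma$ from outside belong to $K$. The set $K\cup(\Z^2\setminus\Om)$ is
connected, and every other component is adjacent to it. Hence $\Gamma$ is a domain.

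We claim that all the intervals $I_{xy}$ with $x\in K$ and $y\in\Gamma$ have the same center. The argument is that of Tim\'ar \cite{Tim}.
Color each edge between $K$ and $\Gamma$ by the sign of its center. A triangle of mutually adjacent sites contains zero or two such edges. In the second case their endpoints in
$\Gamma$ are equal or adjacent, so the values of $f$ there differ by at most $D$. Opposite colors would force a difference greater than $2d-2D=2D$.
Hence every triangle contains an even number of positive edges. Triangles generate the cycle space of our graph, so the same is true of every cycle.
If both colors occurred, we could join a positive edge and a negative edge by a path in $\Gamma$ and a path in $\Z^2\setminus\Gamma$. This would give a cycle with exactly one
positive edge, and the claim follows.

Let $d_\Gamma\in\{d,-d\}$ be the common center. Conditions \eqref{closed} imply the Lipschitz conditions between $K$ and $\Gamma$, and they say that $|f_y-d_\Gamma|\le R'_y$ for each
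$y\in\partial\Gamma$, with $R'_y<D$. Thus, within our class, the functions $f|_\Gamma-d_\Gamma$ range independently over nonempty Lipschitz sets on the domains $\Gamma$, all smaller than
$\Om$. By the induction hypothesis, the contribution of the class is a positive number times $e^{i\varphi}$, where
\[
\varphi=\sum_{x\in K}\tau_xf_x+\sum_\Gamma d_\Gamma\sum_{x\in\Gamma}\tau_x,\qquad|\varphi|\le d\sum_x|\tau_x|<\frac\pi2.
\]
So every class contributes a positive real part.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
With $S=h+h'$, $f=h-h'$ and $\tau=\im t$,
\[
|Z(t)|^2=\sum_Se^{S\cdot\re t}\sum_{f\equiv S\ (\mathrm{mod}\ 2)}W\Big(\frac{S+f}2\Big)W\Big(\frac{S-f}2\Big)e^{i\tau\cdot f}.
\]
For fixed $S$, the two factors $W_{xy}$ combine into an even function of $f_x-f_y$. By log-concavity it is nonincreasing in $|f_x-f_y|$, and it vanishes for $|f_x-f_y|>D$.
It is therefore a nonnegative combination of the indicators of $|f_x-f_y|\le R$ with $0\le R\le D$. The same applies to the factors $W_x$.
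Expanding, we write $|Z(t)|^2$ as a nonnegative combination of the sums in Lemma \ref{L1}. Since $W\not\equiv0$, some nonempty Lipschitz set has a positive coefficient.
\end{proof}

\section{Higher spin weights}\label{spin}

In this section and the next, $\De>0$ and $\De\ne1$. We consider rows in which each vertical edge is still empty or occupied, but each horizontal edge carries an
integer $g$. The nonzero vertex weights are
\begin{equation}\label{hs}
\begin{aligned}
w_g&:\quad(g,0;g,0),\ (g,1;g,1),\\
\gamma_g&:\quad(g,1;g+1,0),\ (g+1,0;g,1).
\end{aligned}
\end{equation}
For $\De=\cos\eta<1$, put $J=D-1$, so that
\begin{equation}\label{J}
J\eta<\pi\le(J+1)\eta.
\end{equation}
We allow the states $0\le g\le J$, and take the positive weights given by
\begin{equation}\label{hsD}
w_g=\cos\big((g-\tfrac J2)\eta\big),\qquad\gamma_g^2=\sin\big((g+1)\eta\big)\sin\big((J-g)\eta\big),
\end{equation}
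with $g<J$ in the second formula. For $\De=\cosh\eta>1$, with $\eta>0$, we allow all $g\ge0$ and take
\begin{equation}\label{hsF}
w_g=\sinh\big((g+\tfrac12)\eta\big),\qquad\gamma_g=\sinh\big((g+1)\eta\big).
\end{equation}
We set $w_g=0$ if $g$ is not an allowed state. Heights are again defined by \eqref{height}.

\begin{lem}\label{L2}
There are positive log-concave sequences $V$ and $A$ such that the weight of the vertex $(g,j;g',j')$ is
\begin{equation}\label{factor}
\sqrt{V(g)V(g')}\;A(g+j)\,A(g-j'+1).
\end{equation}
For $\De<1$, they are defined on $\{0,\dots,J\}$ and $\{0,\dots,J+1\}$, respectively.
\end{lem}

\begin{proof}
We first check that the sequence $w_0,\gamma_0,w_1,\gamma_1,\dots$ is log-concave, that is,
\begin{equation}\label{inter}
\gamma_g^2\ge w_gw_{g+1},\qquad w_g^2\ge\gamma_{g-1}\gamma_g.
\end{equation}
For $\De>1$ this is the sequence $\sinh(k\eta/2)$, $k\ge1$, so the claim is clear. For $\De<1$, put $\varphi_g=(g+\frac12-\frac J2)\eta$. Then
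\[
\gamma_g^2=\cos^2\varphi_g-\cos^2\frac{(J+1)\eta}2,\qquad w_gw_{g+1}=\cos^2\varphi_g-\sin^2\frac\eta2.
\]
By \eqref{J}, $\frac\pi2\le\frac{(J+1)\eta}2<\frac\pi2+\frac\eta2$, which gives the first inequality. The second follows from
$\gamma_{g-1}\gamma_g\le\cos\varphi_{g-1}\cos\varphi_g=w_g^2-\sin^2\frac\eta2$.

Now define $A$ and $V$ by $A(0)=A(1)=1$ and
\[
\frac{A(g+1)^2}{A(g)A(g+2)}=\frac{\gamma_g^2}{w_gw_{g+1}},\qquad V(g)=\frac{w_g}{A(g)A(g+1)}.
\]
Then $V(g)A(g)A(g+1)=w_g$ and $V(g)V(g+1)A(g+1)^4=\gamma_g^2$, which is \eqref{factor}. Moreover,
\[
\frac{V(g)^2}{V(g-1)V(g+1)}=\frac{w_g^4}{\gamma_{g-1}^2\gamma_g^2}.
\]
By \eqref{inter}, both $A$ and $V$ are log-concave.
\end{proof}

The weights \eqref{hs} are a special case of the $L$-operator of $U_q(\mathfrak{sl}_2)$. Write $[x]=\sin x$ if $\De<1$, and $[x]=\sinh x$ if $\De>1$.
Let $R(x)$ be the matrix of the six-vertex weights $(a,b,c)=([x+\eta],[x],[\eta])$, and let $L(u)$ have the nonzero entries
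\begin{equation}\label{L}
\begin{gathered}
L(g,0;g,0)=[u+(J-g)\eta],\qquad L(g,1;g,1)=[u+g\eta],\\
L(g,1;g+1,0)\,L(g+1,0;g,1)=[(g+1)\eta]\,[(J-g)\eta].
\end{gathered}
\end{equation}
The last product may be split into its two factors in any way that is independent of $u$. The Yang--Baxter equation
\begin{equation}\label{YB}
L_{12}(u-x)L_{13}(u)R_{23}(x)=R_{23}(x)L_{13}(u)L_{12}(u-x)
\end{equation}
holds for any $J$ with $g\ge0$, and for a positive integer $J$ with $0\le g\le J$, see \cite{KR}. It can also be checked directly from the identity
\[
[v+p][u+q]-[u+p][v+q]=[u-v][p-q].
\]

For $\De<1$, we obtain \eqref{hsD} by taking $u=(\pi-J\eta)/2$. For $\De>1$, we take $J=-1$ and $u=\eta/2$. This gives \eqref{hsF}, with an extra factor $-1$ at each vertex
whose bottom edge is empty. From now on, $J$ and $u$ have these values.

\section{Bethe vectors as limits of convex models}\label{bethe}

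We now take the columns to be indexed by $\Z$. A row of vertical edges is described by the finite set $\la=\{\la_1<\dots<\la_s\}$ of its occupied positions. The first index of an
operator refers to the bottom of a row and the second to its top, so products are read from bottom to top.

Let $\zeta>0$ be such that $c(\zeta)^2=1-2\De\zeta+\zeta^2>0$. Consider a six-vertex row with weights $(1,\zeta,c(\zeta))$ on the columns $-N,\dots,N$, with its leftmost edge
occupied and its rightmost edge empty. Let $B_\zeta(\nu,\la)$ be its weight divided by $\zeta^{N+1}$; this is independent of $N$ for large $N$. Define
\begin{equation}
F_\la(\zeta_1,\dots,\zeta_s)=(B_{\zeta_1}\cdots B_{\zeta_s})(\emptyset,\la).
\end{equation}
This is a finite sum, continuous in the parameters. For distinct $\zeta_i$ it is given by the coordinate Bethe ansatz formula (see, e.g., \cite{CP,BP})
\begin{equation}\label{CBA}
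F_\la=\prod_ic(\zeta_i)\sum_{p\in S_s}\prod_{i<j}\frac{1-2\De\zeta_{p(i)}+\zeta_{p(i)}\zeta_{p(j)}}{\zeta_{p(j)}-\zeta_{p(i)}}\prod_i\zeta_{p(i)}^{\la_i-1}.
\end{equation}
Keeping only the configuration in which the $i$-th row creates the point $\la_i$, we also obtain
\begin{equation}\label{lower}
F_\la\ge\prod_ic(\zeta_i)\,\zeta_i^{\la_i-i}.
\end{equation}

The sequence $w_g$ is strictly log-concave, so the intervals
\begin{equation}\label{Ig}
I_g=\Big(\frac{w_{g+1}}{w_g},\frac{w_g}{w_{g-1}}\Big),
\end{equation}
where $w_0/w_{-1}=\infty$, are nonempty. Their closures cover $(0,\infty)$ if $\De<1$, and $(e^\eta,\infty)$ if $\De>1$. In both cases $c(\zeta)^2>0$ on $I_g$.

Fix an allowed state $g$. Let $T(\nu,\la)\ge0$ be the weight of an infinite row of the vertices \eqref{hs} whose horizontal edges carry $g$ far to the left and far to the right,
each vertex weight being divided by $w_g$. For a single particle, $T(\{0\},\{k\})$ is proportional to $(w_{g+1}/w_g)^{k-1}$ for $k>0$, and to $(w_{g-1}/w_g)^{|k|-1}$ for $k<0$. Hence
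\begin{equation}
\Lambda(\zeta)=\sum_{k\in\Z}T(\{0\},\{k\})\,\zeta^{-k}
\end{equation}
converges for $\zeta\in I_g$. Since it has at least two positive terms, $\log\Lambda$ is a strictly convex function of $\log\zeta$.

\begin{lem}\label{L3}
For $\zeta\in I_g$ we have $B_\zeta T=\Lambda(\zeta)\,TB_\zeta$. Consequently, for $\zeta_1,\dots,\zeta_s\in I_g$,
\begin{equation}\label{eigen}
\sum_\nu F_\nu\,T(\nu,\la)=\prod_i\Lambda(\zeta_i)\,F_\la.
\end{equation}
\end{lem}

\begin{proof}
On the columns $-N,\dots,N$, let $\sT_{g_1g_2}$ be the operator of a row of weights \eqref{hs} with left state $g_1$ and right state $g_2$. Let $\sM_{ii'}$ be the analogous operator for the weights
$(1,\zeta,c(\zeta))$. The latter weights are proportional to $([x+\eta],[x],\pm[\eta])$ for some $x$.

Applying \eqref{YB} column by column gives
\[
L(u-x)\,\sT\,\sM=\sM\,\sT\,L(u-x),
\]
up to signs. The sign of $c$ multiplies $\sM_{ii'}$ by $(\pm1)^{i+i'}$, and for $\De>1$ an entry of $\sT$ is multiplied by $-1$ for each empty bottom edge.
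The relative sign of $\sT_{gg}\sM_{10}$ and $\sM_{10}\sT_{gg}$ is therefore a constant.

The matrix $L(v)$ is block diagonal, and its block on the states $(g,1)$ and $(g+1,0)$ has determinant $[v-\eta][v+J\eta]$. (If $g=J$, the block is the single entry $[v+J\eta]$.)
Excluding finitely many $\zeta$, we may invert this block. For fixed sets $\nu$ and $\la$, we find that $(\sT_{gg}\sM_{10})(\nu,\la)$ is a linear combination of the $(\nu,\la)$ entries of
\begin{equation}\label{four}
\sM_{10}\sT_{gg},\qquad\sM_{00}\sT_{g+1,g},\qquad\sM_{11}\sT_{g,g-1},\qquad\sM_{01}\sT_{g+1,g-1}.
\end{equation}
The coefficients are bounded in $N$, and the first one is a constant $\kappa$ independent of $N,\nu,\la$. Terms involving a state that is not allowed are absent.

Divide by $\zeta^{N+1}w_g^{2N+1}$ and let $N\to\infty$. In a column outside the convex hull of $\nu\cup\la$, both outer vertical edges are empty. In each of the products
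\eqref{four}, the pair (state of the upper row, state of the lower row) can change in such a column only from $(k,1)$ to $(k+1,0)$. If it does not change, the column has weight
$\zeta w_k$ in the state $(k,1)$, and $w_k$ in the state $(k,0)$.

Since $\zeta\in I_g$, we have $w_{g+1}<\zeta w_g$ and $\zeta w_{g-1}<w_g$. To the left of the hull, the initial state $(g,1)$ therefore gives a convergent geometric series after
normalization. The initial state $(g+1,0)$ cannot change, and gives $O\big((w_{g+1}/\zeta w_g)^N\big)$. To the right of the hull, the final state $(g,0)$ gives a convergent series, and the final
state $(g-1,1)$ gives $O\big((\zeta w_{g-1}/w_g)^N\big)$. So the first term of \eqref{four} tends to $B_\zeta T$, and the other three tend to zero.

The entry $(\sT_{gg}\sM_{10})(\nu,\la)$ is a finite sum, because the intermediate set interlaces $\la$, and after normalization it equals $(TB_\zeta)(\nu,\la)$ for large $N$.
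Hence $TB_\zeta=\kappa B_\zeta T$. Taking $\nu=\emptyset$ and using $B_\zeta(\emptyset,\{k\})=c(\zeta)\zeta^{k-1}$, we get $\kappa=1/\Lambda(\zeta)$.
The excluded values of $\zeta$ are recovered by continuity, since the series converge locally uniformly in $I_g$. Finally, \eqref{eigen} follows because $T(\emptyset,\emptyset)=1$ and all
terms are nonnegative.
\end{proof}

Let $G_\la(\zeta_1,\dots,\zeta_s)$ be the function $F_\la$ for $\De=0$. Its rows have the weights $(1,\zeta_i,\sqrt{1+\zeta_i^2})$, which satisfy \eqref{mono}.
The next proposition shows that repeated application of $T$ turns $G$ into $F$.

\begin{prop}\label{P3}
Let $\zeta_1<\dots<\zeta_s$ belong to $I_g$. There is a constant $\rho>0$ such that, for every $\la$,
\begin{equation}\label{limit}
\lim_{M\to\infty}\prod_i\Lambda(\zeta_i)^{-M}\sum_\nu G_\nu\,T^M(\nu,\la)=\rho F_\la.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{CBA}, both $F_\nu$ and $G_\nu$ are linear combinations of the monomials $\prod_i\zeta_{p(i)}^{\nu_i}$, $p\in S_s$. In both, the coefficient for the identity permutation is positive,
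because for $i<j$,
\[
1-2\De\zeta_i+\zeta_i\zeta_j=c(\zeta_i)^2+\zeta_i(\zeta_j-\zeta_i)>0.
\]
Choose $\rho>0$ so that this monomial cancels in $G-\rho F$.

Removing a descent from $p$ increases its monomial. Hence the monomial of any $p\ne\mathrm{id}$ is at most that of some adjacent transposition $(k,k+1)$.
Let $\zeta^{(k)}$ be obtained from $\zeta=(\zeta_1,\dots,\zeta_s)$ by replacing both $\zeta_k$ and $\zeta_{k+1}$ with their geometric mean. The monomial of $(k,k+1)$ is at most
$\prod_i(\zeta_i^{(k)})^{\nu_i}$. By \eqref{lower}, there is a constant $C$, independent of $\nu$, such that
\[
|G_\nu(\zeta)-\rho F_\nu(\zeta)|\le C\sum_{k=1}^{s-1}F_\nu(\zeta^{(k)}).
\]
Apply the nonnegative operator $T^M$ to both sides and use \eqref{eigen}. By strict convexity, $\prod_i\Lambda(\zeta_i^{(k)})<\prod_i\Lambda(\zeta_i)$, and \eqref{limit} follows.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

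\begin{prop}\label{P4}
For all $a,b,c>0$ with $\De\neq1$, and with $b>a$ if $\De>1$, the measure $\mu$ is a limit of normalized marginals of convex models. If $\De<1$, these models can be taken of width $D$.
\end{prop}

\begin{proof}
If $\De\le0$, then \eqref{mono} holds and $D=2$, so the statement follows from \eqref{six}. Let $\De>0$, and put $\zeta=b/a$. If $\De>1$, then $\zeta>1$ and $c(\zeta)^2>0$ imply that $\zeta>e^\eta$.
So in either case $\zeta$ lies in the closure of some $I_g$.

Let $\la\subset\{1,\dots,n\}$ be the set of occupied edges between rows $s$ and $s+1$, and let $\la^*=\{n+1-j:\ 1\le j\le n,\ j\notin\la\}$. Rotate the upper $n-s$ rows by $180^\circ$, and interchange
occupied and empty edges. This preserves the weights, and turns these rows into a lower part with top boundary $\la^*$. Therefore
\begin{equation}\label{product}
\Prob(\la)\ \propto\ F_\la(\zeta,\dots,\zeta)\,F_{\la^*}(\zeta,\dots,\zeta).
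\end{equation}

Choose distinct parameters $\zeta_i\in I_g$ close to $\zeta$. Let $F^{N,M}_\la$ be the partition function of the rectangle with columns $-N,\dots,N$ that consists of the $s$ rows defining
$G(\zeta_1,\dots,\zeta_s)$, followed by $M$ rows of the vertices \eqref{hs}. Its bottom boundary is empty, and its top boundary is $\la$. The left and right states are $1$ and $0$ in the first $s$ rows,
and $g$ and $g$ in the others. Define $F^{N,M}_{\la^*}$ in the same way, with $n-s$ in place of $s$.

Let $N\to\infty$, then $M\to\infty$, and then $\zeta_i\to\zeta$. By monotone convergence, Proposition \ref{P3} and continuity, the probability measure proportional to
\begin{equation}\label{approx}
F^{N,M}_\la\,F^{N,M}_{\la^*},\qquad\la\subset\{1,\dots,n\},\quad|\la|=s,
\end{equation}
converges to \eqref{product}. It remains to show that \eqref{approx}, for large $N$ and $M$, is a marginal of a convex model.

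Label the faces of the first rectangle by $(r,m)$, where $m\le0$ and the face lies between columns $r$ and $r+1$, with $m=0$ on the top boundary. Normalize its height function $h$ by
$h(r,0)=\#\{j\in\la:j>r\}$. Let $h^*$ be the analogous height function of the second rectangle. For $0\le r\le n$,
\[
h^*(n-r,0)=\#\{1\le j\le r:\ j\notin\la\}=h(r,0)+r-s.
\]
We may therefore place the second rectangle above the first, and extend $h$ to it by
\[
h(r,m)=h^*(n-r,-m)-r+s.
\]
Let $\Om$ consist of the interior faces of the two rectangles, together with the faces $(r,0)$, $1\le r\le n-1$, along which they are glued. Its complement is connected.
All other faces of either rectangle have fixed heights in that rectangle.

By \eqref{six} and Lemma \ref{L2}, each vertex weight is a product of log-concave functions of the six height differences among its four faces, if we include the indicators of the allowed edge states.
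Reversing the sign of a difference or shifting it by a constant, as in the upper rectangle, preserves this form. Every adjacent pair in $\Om$ receives such a factor. The factors involving a fixed face give the
$W_x$, and these occur exactly at the sites of $\partial\Om$. For $\De<1$, all supports have diameter at most $J+1=D$. For $\De>1$, the horizontal states never exceed $g+n$, so the supports may be truncated to finite
intervals. We obtain a convex model on $\Om$, whose marginal on the faces $(r,0)$ is \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Inequality \eqref{lattice} is preserved under limits, so Propositions \ref{P1} and \ref{P4} prove it under the assumptions of the latter. The case $\De=1$ follows by continuity in the weights.
The case $\De>1$, $a>b$ follows by reflecting the square. This replaces $H(r,s)$ with $s-H(n-r,s)$, and \eqref{lattice} is invariant under $(h,h')\mapsto(s-h',s-h)$ and under permutations of the coordinates.

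Positive association follows from the case $m=0$ by the FKG inequality. By the four functions theorem, \eqref{lattice} passes to the law $p$ of a single height. With $m=1$ it reads
$p(k-1)p(k'+1)\ge p(k)p(k')$ for $k>k'$, which is log-concavity, with no gaps in the support.

To prove \eqref{conc}, reveal $H(1,s),\dots,H(r,s)$ in this order. Given the past, the next height takes at most two values, and they are consecutive. Let $\mu_+$ and $\mu_-$ be the conditional laws corresponding to the
larger and the smaller value. By Holley's inequality, the case $m=0$ of \eqref{lattice} shows that $\mu_+$ stochastically dominates $\mu_-$. The case $m=1$ shows that $\mu_-$ shifted up by $1$ dominates $\mu_+$.
So the two conditional means of $H(r,s)$ differ by at most $1$. The Azuma--Hoeffding inequality gives the bound $2e^{-2x^2/r}$, and the symmetries of the square give \eqref{conc}.
\end{proof}

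\begin{proof}[Proof of Theorem \ref{T2}]
By Propositions \ref{P2} and \ref{P4}, the function in \eqref{LY} is a locally uniform limit of holomorphic functions without zeros in the convex domain $\sum_r|\im t_r|<\theta$. It equals $1$ at the origin,
so by Hurwitz's theorem it has no zeros in this domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2}, $\E e^{tX}\ne0$ for $|\im t|<\theta$. This implies \eqref{cum}, as shown in the Appendix.

Put $\varepsilon=2/(\theta\sigma)$, and let $\phi$ be the characteristic function of $(X-\E X)/\sigma$. For $|t|\le1/(8\varepsilon)$, \eqref{cum} gives
\[
\Big|\log\phi(t)+\frac{t^2}2\Big|\le\sum_{m\ge3}\varepsilon^{m-2}|t|^m\le2\varepsilon|t|^3\le\frac{t^2}4.
\]
Hence $|\phi(t)-e^{-t^2/2}|\le2\varepsilon|t|^3e^{-t^2/4}$ in this range, and Esseen's smoothing inequality gives \eqref{BE}.

For log-concave distributions on $\Z$ with diverging variance, the central limit theorem implies the local limit theorem \cite{Ben}. Together with Theorem \ref{T1}, this proves \eqref{LLT}.

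Finally, let $Y_n$ be a fixed linear combination of the standardized heights in the last statement. Up to an additive constant, $Y_n=\ell_nX_n$, where $X_n$ is as in the theorem and $\ell_n\to0$. The variance of $Y_n$ is bounded.
By \eqref{cum}, its $m$-th cumulant is at most $m!\,(2\ell_n/\theta)^{m-2}\Var Y_n$ in absolute value, which tends to $0$ for $m\ge3$. So every limit point of $Y_n$ is Gaussian, and the Cram\'er--Wold device completes the proof.
\end{proof}

\section{Comparison of the phases}\label{phases}

The auxiliary model exists in every phase, but its horizontal edges carry a bounded number of paths only for $\De<1$. The bound $D-1$ diverges like $(1-\De)^{-1/2}$ at the transition to the ferroelectric
phase, and our sector closes at the corresponding rate. We do not claim that this sector is optimal. Some restriction on the model is needed in Theorem \ref{T3}: for $\De>1$, with domain walls on two
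sides only, the heights of the stochastic six-vertex model have diverging variance and a Tracy--Widom limit \cite{BCG}.

Both alternatives of Theorem \ref{T3} occur for every $\De<1$. The variance is bounded when $s$ is fixed. On the other hand, by \cite{GL}, for fixed $s$ and a suitable $r_n$ the height $H(r_n,s)$ converges
to the number of positive eigenvalues of an $s\times s$ GUE matrix. The variance of this number tends to infinity with $s$ \cite{Gus}, so $\Var H(r_n,s_n)\to\infty$ if $s_n\to\infty$ slowly enough.

At a macroscopic point of the liquid region, the divergence of the variance remains open for $\De\ne0$. By Theorem \ref{T3}, any lower bound on the variance that tends to infinity, however slowly, gives the
central and local limit theorems at that point.

\appendix

\section{Derivation of formula (\ref{cum})}

Limit theorems under a zero-free sector are due to Michelen and Sahasrabudhe \cite{MS}, and cumulant bounds of this kind appear in \cite{HST}. Since $X$ need not be integer valued, we include a proof. It uses the
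reflection argument of \cite{MS}.

Let $K(t)=\log\E e^{tX}$, which is holomorphic for $|\im t|<\theta$ and real on $\R$. Put $U(x,y)=\re K(x+iy)$, so that $U(x,y)\le U(x,0)$. For $0<\beta<\theta/2$, the function
\[
U(x,y)-U(x,2\beta-y),\qquad0\le y\le\beta,
\]
is harmonic, nonnegative for $y=0$, and zero for $y=\beta$. It tends to $0$ uniformly as $x\to\pm\infty$, because $X$ takes finitely many values and one exponential then dominates.
By the maximum principle it is nonnegative. Hence $\partial_yU(x,\beta)\le0$, that is, $\im K'(x+i\beta)\ge0$.

For $0<\varrho<\theta/2$ it follows that
\[
\im K'(\varrho e^{i\varphi})=\sum_{m\ge1}\frac{\kappa_{m+1}\varrho^m}{m!}\sin m\varphi\ \ge0,\qquad0\le\varphi\le\pi.
\]
Integrate against $\sin m\varphi$ and use $|\sin m\varphi|\le m\sin\varphi$. This gives $|\kappa_{m+1}|\varrho^m/m!\le m\,\kappa_2\varrho$. Letting $\varrho\to\theta/2$, we obtain \eqref{cum}.

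\begin{thebibliography}{ADHLM}

\bibitem[Agg]{Agg} A. Aggarwal, Arctic boundaries of the ice model on three-bundle domains. {\it Invent. Math.} {\bf 220} (2020).

\bibitem[AD]{AD} R. Ahlswede and D. E. Daykin, An inequality for the weights of two families of sets, their unions and intersections. {\it Z. Wahrsch. Verw. Gebiete} {\bf 43} (1978).

\bibitem[ASW]{ASW} J. Aru, A. Sep\'ulveda and W. Werner, On bounded-type thin local sets of the two-dimensional Gaussian free field. {\it J. Inst. Math. Jussieu} {\bf 18} (2019).

\bibitem[ADHLM]{ADHLM} E. Averous, H. Duminil-Copin, T. He, P. Lammers and I. Manolescu, Conformal invariance of the six-vertex model's height function. arXiv:2610.07454.

\bibitem[Ben]{Ben} E. A. Bender, Central and local limit theorems applied to asymptotic enumeration. {\it J. Combin. Theory Ser. A} {\bf 15} (1973).

\bibitem[BF]{BF} P. Bleher and V. Fokin, Exact solution of the six-vertex model with domain wall boundary conditions. Disordered phase. {\it Comm. Math. Phys.} {\bf 268} (2006).

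\bibitem[BL1]{BL1} P. Bleher and K. Liechty, Exact solution of the six-vertex model with domain wall boundary conditions. Ferroelectric phase. {\it Comm. Math. Phys.} {\bf 286} (2009).

\bibitem[BL2]{BL2} P. Bleher and K. Liechty, Exact solution of the six-vertex model with domain wall boundary conditions: antiferroelectric phase. {\it Comm. Pure Appl. Math.} {\bf 63} (2010).

\bibitem[BCG]{BCG} A. Borodin, I. Corwin and V. Gorin, Stochastic six-vertex model. {\it Duke Math. J.} {\bf 165} (2016).

\bibitem[BP]{BP} A. Borodin and L. Petrov, Higher spin six vertex model and symmetric rational functions. {\it Selecta Math.} {\bf 24} (2018).

\bibitem[Buf]{Buf} A. Bufetov, Limit shape for domain-wall six-vertex model. arXiv:2609.20576.

\bibitem[BO]{BO} A. Bufetov and E. Obukhov, The limit shape of uniform alternating sign matrices. arXiv:2612.02173.

\bibitem[CJY]{CJY} S. Chhita, K. Johansson and B. Young, Asymptotic domino statistics in the Aztec diamond. {\it Ann. Appl. Probab.} {\bf 25} (2015).

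\bibitem[CP]{CP} F. Colomo and A. G. Pronko, An approach for calculating correlation functions in the six-vertex model with domain wall boundary conditions. {\it Theoret. Math. Phys.} {\bf 171} (2012).

\bibitem[DKMO]{DKMO} H. Duminil-Copin, A. Karrila, I. Manolescu and M. Oulamara, Delocalization of the height function of the six-vertex model. arXiv:2012.13750.

\bibitem[DKLM]{DKLM} H. Duminil-Copin, K. K. Kozlowski, P. Lammers and I. Manolescu, Gaussian free field convergence of the six-vertex model with $-1\le\De\le-\frac12$. arXiv:2603.06268.

\bibitem[GL]{GL} V. Gorin and K. Liechty, Boundary statistics for the six-vertex model with DWBC. {\it Comm. Pure Appl. Math.} {\bf 78} (2025).

\bibitem[Gus]{Gus} J. Gustavsson, Gaussian fluctuations of eigenvalues in the GUE. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 41} (2005).

\bibitem[HST]{HST} N. Heerten, H. Sambale and C. Th\"ale, Probabilistic limit theorems induced by the zeros of polynomials. arXiv:2207.08469.

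\bibitem[KR]{KR} P. P. Kulish and N. Yu. Reshetikhin, Quantum linear problem for the sine-Gordon equation and higher representations. {\it J. Soviet Math.} {\bf 23} (1983).

\bibitem[LZ]{LZ} Y. Liao and J. Zhang, Arctic edge fluctuations of the domain-wall six-vertex model. arXiv:2612.09921.

\bibitem[MS]{MS} M. Michelen and J. Sahasrabudhe, Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

\bibitem[MV]{MV} M. Mucciconi and A. Vijay, Arctic curves of the six-vertex model with domain-wall boundary conditions via the tangent method. arXiv:2612.40485.

\bibitem[OAI]{OAI} OpenAI, The Gaussian free field limit of the balanced six-vertex model with variance multiplier $1/\arcsin(c/2)$. Preprint, github.com/openai/math (2026).

\bibitem[She]{She} S. Sheffield, Random surfaces. {\it Ast\'erisque} {\bf 304} (2005).

\bibitem[Tim]{Tim} \'A. Tim\'ar, Boundary-connectivity via graph theory. {\it Proc. Amer. Math. Soc.} {\bf 141} (2013).

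\end{thebibliography}

\end{document}
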